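\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Free and controlled propagation of vibrational excitation
in harmonically confined trapped-ion crystals of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local phonons in a trapped-ion crystal hop at rates set by the ion
spacings, which are unequal in a harmonic trap. A recent 10-ion
experiment found a quantum walk at the center of the crystal and an
incomplete transfer between its edges. Here, we analyze the same
Hamiltonian rigorously for any ion number $N$, retaining all Coulomb
couplings. We determine the asymptotic hopping rate on every bond. The
edge rate $t_{12}$ scales as $N^{1/2}(\ln N)^{1/8}$ in trap units, which
exceeds the parabolic-density estimate by a factor of order
$(\ln N)^{9/8}$. The quantum-walk regime covers all but a bounded number
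of ions, and free edge-to-edge transfer needs a time at least of order
$N^{1/4}(\ln N)^{1/16}/t_{12}$. With control of the local frequencies,
the transfer becomes exact in a time of order $1/t_{12}$. Every $N$-mode
interferometer can be realized exactly in a time of the same order, for
any number of phonons. This is optimal up to a constant factor and
improves on the standard beam-splitter meshes by a factor of order $N$.
\end{abstract}

\maketitle

\section{Introduction}

The radial motion of a linear ion crystal provides one bosonic mode per
ion. The quanta of these modes, called local phonons, move between ions
through the Coulomb interaction~\cite{Porras,Haze}. They are candidates
for the simulation of bosonic lattice models~\cite{Porras} and for boson
sampling~\cite{Shen}. Both applications depend on how phonons propagate
when the crystal is large.

Energy transport and single-phonon interference have been studied in
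warm chains of about 40 ions~\cite{Ramm,Abdelrahman}, and a site-resolved
quantum walk has been observed with four ions~\cite{Tamura}. Yuri, Chen,
and Toyoda recently followed a single phonon through 10 ions in a
harmonic trap~\cite{Yuri}. A phonon prepared near the center performed a
quantum walk. A phonon prepared at an edge refocused, imperfectly, at the
opposite edge. They explained the difference by comparing frequency gaps
with hopping rates in the $10\times10$ Hamiltonian.

For larger crystals, the available theory rests on numerical equilibrium
positions~\cite{James} or on a continuum description, whose leading order
is a parabolic density~\cite{Dubin,Morigi}. The continuum description
fails at the edges~\cite{Morigi}, where edge-to-edge transfer begins and
ends.

Propagation can also be steered. Serafini \textit{et al.}~\cite{Serafini}
and Shen \textit{et al.}~\cite{Shen} showed that local frequency shifts
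and Coulomb hopping generate arbitrary linear optics, and related
decoupling methods have been developed since~\cite{Ohira,Nishi}. These
constructions are not optimized for duration, as Ref.~\cite{Shen} points
out. The standard decompositions of an
interferometer~\cite{Reck,Clements} place at least $\lfloor N/2\rfloor$
beam splitters on an edge bond, which is the slowest bond of a harmonic
crystal. They therefore guarantee only a time of order $N/t_{12}$, where
$t_{12}$ is the edge hopping rate.

In this study, we derive the hopping rates from the exact force balance
and establish the edge and central propagation regimes for any $N$. We
then replace the imperfect refocusing of one phonon by the exact transfer
of an arbitrary state. More generally, we show that any interferometer
can be realized in a time of order $1/t_{12}$, and that this order cannot
be improved. To our knowledge, the edge scaling law, the propagation
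bounds, and the optimal time are new. The work is analytical, and no
experiment or simulation is reported.

\section{Concept of analysis}

The analysis has three ingredients. The first concerns the force on the
edge ion, which receives contributions from every distance scale in the
crystal. Distant ions cancel part of the trap force, so the ions near the
edge are compressed by a reduced field. We derive and solve a recursion
for this field.

The second is energy conservation. An edge phonon is close in energy to
the center-of-mass mode. Its wave function must therefore vary slowly
wherever the hopping is fast, which limits both its concentration and its
speed.

The third is that the hopping rate grows roughly as $j^{3/2}$ with the
bond index $j$. The sum of all inverse hopping rates is then comparable
to its first term. We arrange a universal beam-splitter mesh whose
duration is bounded by a multiple of this sum.

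\section{Principles of phonon hopping under harmonic confinement}

We consider $N\ge2$ identical ions with axial and radial trap frequencies
$\omega_z$ and $\omega_y$. The dimensionless equilibrium positions
$u_1<\dots<u_N$ minimize
$\sum_i u_i^2/2+\sum_{i<k}(u_k-u_i)^{-1}$~\cite{James}. This function is
strongly convex on ordered configurations. Its minimizer is thus unique
and mirror symmetric, and it obeys
\begin{equation}
 u_i=f_i\equiv\sum_{k\ne i}\frac{u_i-u_k}{|u_i-u_k|^3}.
 \label{force}
\end{equation}

In the harmonic and rotating-wave approximations, the Hamiltonian in the
frame rotating at $\omega_y$ is ($\hbar=1$)~\cite{Porras,Yuri}
\begin{equation}
 H=\sum_i[\omega_{y,i}+\delta_i(t)]a_i^\dagger a_i
 +\sum_{i\ne k}t_{ik}a_i^\dagger a_k,
 \label{H}
\end{equation}
where
\[
 t_{ik}=\frac{\kappa}{|u_i-u_k|^3},\quad
 \omega_{y,i}=-\sum_{k\ne i}t_{ik},\quad
 \kappa=\frac{\omega_z^2}{2\omega_y}.
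\]
The $\delta_i$ are applied frequency shifts. Free propagation, as in
Ref.~\cite{Yuri}, means $\delta_i=0$. The single-phonon Hamiltonian is
then $-\kappa L$, where
\begin{equation}
 \langle\psi|L|\psi\rangle
 =\sum_{i<k}\frac{|\psi_i-\psi_k|^2}{|u_i-u_k|^3}.
 \label{form}
\end{equation}
We write $P_{jk}(t)=|\langle k|e^{i\kappa Lt}|j\rangle|^2=P_{kj}(t)$ and
$\Delta\omega_{jk}=|\omega_{y,j}-\omega_{y,k}|$.

Since $H$ is quadratic and conserves the phonon number, its single-phonon
propagator $W\in U(N)$ fixes the evolution of every state through
$a_j^\dagger\to\sum_kW_{kj}a_k^\dagger$.

Bond $j$ joins Ions $j$ and $j+1$. We define
\begin{gather*}
 s_j=u_{j+1}-u_j,\qquad x_j=u_j-u_1,\qquad R=-u_1,\\
 F_j=-\sum_{i\le j}u_i,\qquad \ell_j=\ln(j+15),\qquad
 \varepsilon_j=\frac{\ln\ell_j}{\ell_j}.
\end{gather*}
The offset 15 only ensures that $\ln\ell_j\ge1$ and that $\varepsilon_j$
decreases. The symbols $c$ and $C$ denote positive absolute constants
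that may change from line to line, and $A\asymp B$ means $cB\le A\le CB$.
The constants in $O(\cdot)$ are also absolute.

\section{Control procedure}

The controls $\delta_i(t)$ are finite and piecewise constant, with no
prescribed bound on their size. Such shifts can be produced by local
trapping fields~\cite{Serafini} or by addressed off-resonant sideband
beams~\cite{Shen}. The couplings $t_{ik}$ stay on throughout. We set
\begin{equation}
 \tau_j=\frac{\pi}{2t_{j,j+1}},\qquad S=\sum_{j=1}^{N-1}\tau_j .
\end{equation}

\subsection{Parallel beam splitters}
\label{layers}

We select bonds by resonance, following Ref.~\cite{Serafini}. Choose
disjoint pairs of adjacent ions, and assign integers $B_i$ that coincide
only within these pairs. Set $\delta_i=-\omega_{y,i}+\Lambda B_i$.

Let $B=\mathrm{diag}(B_i)$, let $V$ be the matrix of hopping rates, and
let $V_B$ be its part within the pairs. Put
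$K_{ik}=t_{ik}/[\Lambda(B_i-B_k)]$ for $B_i\ne B_k$ and $K_{ik}=0$
otherwise. Then
\[
 (V+\Lambda B)(1-K)-(1-K)(V_B+\Lambda B)=KV_B-VK.
\]
By Duhamel's formula, the propagator differs from
$e^{-i\Lambda Bt}e^{-iV_Bt}$ by at most $2\|K\|+t\|KV_B-VK\|$. This
vanishes as $\Lambda\to\infty$.

Short, strong shifts approximate any diagonal unitary in an arbitrarily
short time. Any element of $U(2)$ equals $e^{-i\theta\sigma_x}$, with
$0\le\theta\le\pi/2$, up to diagonal factors on both sides. Each pair is
detuned once it has reached its angle. Thus a \emph{layer} of arbitrary
two-mode gates on disjoint bonds $b$ can be approximated to any accuracy
within any time exceeding $\max_b\tau_b$.

\subsection{Sequence for an arbitrary interferometer}
\label{sequence}

A \emph{sweep} over the bonds $m-1,m-2,\dots,r$ takes a given unit vector
supported on Ions $r,\dots,m$ to $|r\rangle$. Each gate in the sweep
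cancels the last remaining component.

Let $p=\lfloor N/2\rfloor$ and $q=N-p$. A target $W\in U(N)$ is
decomposed in the following three steps.

(i) The span of the first $p$ columns of $W$ meets the span of
$|1\rangle,\dots,|q+r\rangle$ in dimension at least $r$. It therefore has
an orthonormal basis $v_1,\dots,v_p$ with $v_r$ supported on the first
$q+r$ ions. For $r=1,\dots,p$, sweep over the bonds $q+r-1,\dots,r$ to
take the current image of $v_r$ to $|r\rangle$. This image has the
required support, because the earlier sweeps act within the first $q+r-1$
ions and preserve orthogonality. The sweeps make $W$ block diagonal, with
blocks of sizes $p$ and $q$.

(ii) For $r=1,\dots,p-1$, sweep over the bonds $p-1,\dots,r$ to take
column $r$ of the left block to $|r\rangle$. At the same time, apply the
mirror-image procedure to the right block. The result is diagonal.

(iii) Run the inverse circuit, including the diagonal phases. This
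realizes $W$.

Step (i) is the Givens network known from the preparation of Slater
determinants~\cite{Kivlichan,Jiang}. Step (ii) consists of two Reck
triangles~\cite{Reck}, oriented with their tips at the edges. In this
combination, each edge bond is used at most twice.

\section{Results for phonon propagation}

We first state the result for the spacings and hopping rates.

\begin{theorem}
\label{T1}
For every $N$, $s_j=s_{N-j}$ and
$s_1\ge\dots\ge s_{\lfloor N/2\rfloor}$. Moreover, $R^3\asymp N\ell_N$.
For $1\le j\le N/2$, $F_j\asymp jR$ and
\begin{equation}
 s_j^{-2}=\frac{F_j}{\ell_N^{1/4}\ell_j^{3/4}}\,e^{O(\varepsilon_j)}.
 \label{law}
\end{equation}
Consequently,
\begin{equation}
 t_{j,j+1}\asymp\kappa\,N^{1/2}\ell_N^{1/8}\,j^{3/2}\ell_j^{-9/8}.
 \label{rates}
\end{equation}
\end{theorem}

In the bulk, Eq.~(\ref{law}) reduces to $s_j^{-2}\simeq F_j/\ln N$. As a
check, integrating this in the continuum gives the density
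$(R^2-u^2)/(4\ln N)$ and $R^3\simeq3N\ln N$, in agreement with
Ref.~\cite{Dubin}. Extrapolating that density to the edge would give
$t_{12}\asymp\kappa N^{1/2}/\ln N$. The actual rate is
\begin{equation}
 t_{12}\asymp\kappa N^{1/2}(\ln N)^{1/8}.
\end{equation}

The next result concerns the behaviors observed in Ref.~\cite{Yuri}.

\begin{theorem}
\label{T2}
Let $\delta_i=0$.

(a) For every $N\ge4$, $\Delta\omega_{12}>t_{12}$.

(b) Let $j\to\infty$ with arbitrary $N\ge2j$. Then
$\Delta\omega_{j,j+1}/t_{j,j+1}\to0$. For fixed $\xi$ and
$t=\xi/t_{j,j+1}$,
\[
 \langle j+m|e^{i\kappa Lt}|j\rangle\to
 \int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,e^{im\theta+i\xi\sigma(\theta)}
\]
in norm as a sequence in $m$, where
$\sigma(\theta)=2\sum_{r\ge1}(1-\cos r\theta)/r^3$.

(c) For $j\le(N+1)/2$ and all times,
\[
 P_{1j}(t)+P_{Nj}(t)\le Cj^{-3/4}\ell_j^{9/16}.
\]

(d) For all times, $\sum_{k>N/2}P_{1k}(t)\le C\kappa\,t_{12}\,t^2$.
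\end{theorem}

By (a) and (b), the frequency gap exceeds the hopping rate at the edges
of every crystal with $N\ge4$, but it does so on only a bounded number of
bonds. Far from the edges, the propagation approaches the quantum walk of
a uniform chain with $1/r^3$ hopping.

By (c), an edge phonon can refocus with a given probability only within a
bounded number of sites from an edge. Conversely, the probability of
finding a central phonon on an edge ion vanishes with $N$, uniformly in
time.

By (d), free edge-to-edge transfer with any fixed probability takes a
time at least of order
\begin{equation}
 (\kappa t_{12})^{-1/2}\asymp N^{1/4}(\ln N)^{1/16}/t_{12}.
 \label{free}
\end{equation}
Frequency control removes both this delay and the imperfection.

\begin{theorem}
\label{T3}
For every $N$, the following statements hold for Eq.~(\ref{H}).

(a) Within any time $T>S$, the mode of Ion 1 can be mapped exactly onto
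any normalized superposition of local modes. In particular, any motional
state of Ion 1 can be transferred to Ion $N$ with unit fidelity.

(b) Every $W\in U(N)$ can be realized exactly within the time $2S$.

(c) Any control that realizes a $W$ with $W_{11}=0$ lasts at least
$T_0=(\pi/2)(\sum_{k\ge2}t_{1k}^2)^{-1/2}$.

(d) These times satisfy
\[
 T_0\asymp S\asymp\frac1{t_{12}}
 \asymp\frac{1}{\kappa N^{1/2}(\ln N)^{1/8}}.
\]
\end{theorem}

Thus the most demanding $N$-mode interferometer takes only a constant
factor longer than removing one phonon from an edge ion.

\section{Derivation of results}

\subsection{Analysis of ordering of ion spacings}
\label{order}

For any positive spacings $s$, define
\[
 G_j(s)=f_{j+1}-f_j=\frac2{s_j^2}
 -\sum_{k\ne j,j+1}\left[\frac1{r_k^2}-\frac1{(r_k+s_j)^2}\right],
\]
where $r_k$ is the distance from Ion $k$ to the nearer end of bond $j$.
At equilibrium, $G_j(s)=s_j$. The function $G_j$ is homogeneous of degree
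$-2$. It increases with every spacing other than $s_j$, and it increases
when outer ions are deleted. An analogous monotonicity is used for
Dyson's Brownian motion~\cite{Tsai}.

\emph{Comparison.} If $G(s')\ge s'$ and $G(s'')\le s''$ componentwise,
then $s'\le s''$. Otherwise $\mu=\max_js_j'/s_j''>1$, and at a maximizing
index we obtain the contradiction
\[
 s_j'\le G_j(s')\le G_j(\mu s'')\le\mu^{-2}s_j''<s_j'.
\]
Any $N-1$ consecutive spacings of a longer crystal satisfy
$G(s')\ge s'$. They are therefore no larger than the respective spacings
of the $N$-ion crystal.

\emph{Ordering.} The gradient flow $\dot u_i=f_i-u_i$ preserves mirror
symmetry and converges to the equilibrium by strong convexity. Start it
from a symmetric configuration with $s_1>\dots>s_{\lfloor N/2\rfloor}$.
Suppose there is a first time at which $s_j=s_{j+1}=s$ for some
$j<\lfloor N/2\rfloor$. At that time,
\[
 \dot s_j-\dot s_{j+1}
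 =\sum_{k>j+2}g(u_k-u_{j+2})-\sum_{k<j}g(u_j-u_k),
\]
where $g(r)=r^{-2}-2(r+s)^{-2}+(r+2s)^{-2}$ is positive and decreasing.

The ordering and the symmetry give $s_{j+1+m}\le s_{j-m}$ for
$1\le m<j$. Hence the $m$th ion on the right contributes at least as much
as the $m$th ion on the left. There are strictly more ions on the right,
so $\dot s_j-\dot s_{j+1}>0$. This is impossible at a first contact. The
ordering in Theorem~\ref{T1} follows in the long-time limit.

\subsection{Analysis of spacing profile}

We now prove the rest of Theorem~\ref{T1}. We may assume that $N$ is
large, since finitely many values affect only the constants. Define
\[
 E_j=\sum_{k=2}^jx_k^{-2}\ \ (j\ge2),\quad E_1=E_2,\quad
 b_j=\sqrt{\frac{\ell_j}{jE_j}}.
\]
Equation~(\ref{force}) gives $E_N=R$. Thus $E_j$ is the part of the trap
force on Ion 1 that is not canceled by the ions beyond $j$. Since $x_k$
increases,
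\begin{equation}
 E_j\le E_k\le\frac{k-1}{j-1}E_j\qquad(2\le j\le k).
 \label{slow}
\end{equation}

Summing Eq.~(\ref{force}) over $i\le J$ gives
\begin{equation}
 F_J=\sum_{i\le J<k}(x_k-x_i)^{-2}.
 \label{cut}
\end{equation}
We use $F_J=JR-\sum_{i\le J}x_i$ and subtract $J(R-E_J)$. For $J\ge2$,
this gives
\begin{equation}
 JE_J=\sum_{i\le J<k}\left[\frac1{(x_k-x_i)^2}-\frac1{x_k^2}\right]
 +\sum_{i\le J}x_i.
 \label{sub}
\end{equation}
All terms on the right are nonnegative. At most $m$ pairs in the double
sum have $k-i=m$. Below, $h=\lfloor j/\ell_j\rfloor$.

\emph{Step 1: lower bound on the spacings.} Let $j\le N/4$ be large and
take $J=j+h$. For each $m\le h$ there are exactly $m$ pairs with $k-i=m$.
By the ordering, they satisfy $x_k-x_i\le ms_j$ and $x_k\ge js_j$.
Keeping only these pairs in Eq.~(\ref{sub}) gives
$JE_J\ge(\ln h-1)s_j^{-2}$. With Eq.~(\ref{slow}), we obtain
\begin{equation}
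 s_j\ge b_je^{-C\varepsilon_j}\qquad(j\le N/4).
 \label{lower}
\end{equation}
The ordering and Eq.~(\ref{slow}) extend this to the remaining small $j$.

Sum Eq.~(\ref{lower}) over the bonds $j/\ell_j^2\le i<j$. On this range,
$E_i\le E_j$ and $\ell_i=\ell_j[1+O(\varepsilon_j)]$. Hence
$x_j\ge2jb_je^{-C\varepsilon_j}$, and for $3\le j\le N/4$,
\begin{equation}
 \ln\frac{E_j}{E_{j-1}}=-\ln\Big(1-\frac1{x_j^2E_j}\Big)
 \le\frac{1+C\varepsilon_j}{4j\ell_j}.
 \label{rec}
\end{equation}
We have $\sum_{i>j}\varepsilon_i/(i\ell_i)=O(\varepsilon_j)$. For
$n=\lfloor N/4\rfloor$, we also have $R-E_n\le N/x_n^2\le CE_n/\ell_N$.
Summing Eq.~(\ref{rec}) therefore gives
\begin{equation}
 E_k/E_j\le(\ell_k/\ell_j)^{1/4}e^{C\varepsilon_j}
 \qquad(j\le k\le N).
 \label{growth}
\end{equation}

We need two consequences. First, $R\ge x_n$ gives $R^3\ge cN\ell_N$.
Equation~(\ref{growth}) with $k=N$ then gives
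\begin{equation}
 jb_j/E_j=(j\ell_j/E_j^3)^{1/2}\le C\sqrt{j/N}.
 \label{trap}
\end{equation}
Second, let $j\le N/8$, $k\ge2j$, and $k'=\min(k,n)$.
Equations~(\ref{lower}) and (\ref{growth}) give
\begin{equation}
 x_k-x_j\ge\tfrac12k's_{k'}\ge\gamma\sqrt k,
 \qquad\gamma^2=c\ell_j/E_j.
 \label{far}
\end{equation}

\emph{Step 2: upper bound on the spacings.} Let $j\le N/8$ be large, and
put $\rho_j=x_j/(jb_j)$. We claim that either
\begin{equation}
 s_j<\frac{x_j}{j\ell_j}=\frac{\rho_jb_j}{\ell_j}
 \label{alt1}
\end{equation}
or, with an absolute constant $C_1$,
\begin{equation}
 (b_j/s_j)^2\ge1-C_1\varepsilon_j-C_1\rho_j\sqrt{j/N}.
 \label{alt2}
\end{equation}
Suppose that Eq.~(\ref{alt1}) fails. Take $J=j-h$ in Eq.~(\ref{sub}) and
divide the pairs into three classes.

(i) Pairs with $k-i\le h$ span only spacings of at least $s_j$. They
contribute at most $(1+\ln h)s_j^{-2}\le\ell_js_j^{-2}$.

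(ii) Pairs with $k-i>h$ and $k\le2j$ span only spacings of at least
$s_{2j}\ge cb_j$. They contribute at most
$Cb_j^{-2}\ln(2j/h)\le C\varepsilon_jjE_j$.

(iii) For $k>2j$, put $z_k=x_k-x_J$. Each summand is at most
$\min(z_k^{-2},2x_jz_k^{-3})$. Equation~(\ref{far}) gives
$z_k\ge\gamma\sqrt k$, and the failure of Eq.~(\ref{alt1}) gives
$z_k\ge hs_j\ge x_j/(2\ell_j^2)$. Put $k_*=(x_j/\gamma)^2$. For fixed
$i$, the ranges $k\le k_*/\ell_j^4$, $k_*/\ell_j^4<k\le k_*$, and $k>k_*$
contribute at most
\[
 4\gamma^{-2},\qquad(1+4\ln\ell_j)\gamma^{-2},\qquad6\gamma^{-2},
\]
respectively. The sum over $i\le J$ is at most $C\varepsilon_jjE_j$.

The last sum in Eq.~(\ref{sub}) is at most $jx_j$, and the left side is
at least $jE_j(1-C/\ell_j)$. Dividing by $jE_j$ and using
Eq.~(\ref{trap}) proves Eq.~(\ref{alt2}).

Next we show that $\rho_j$ is bounded. Fix $j_0\ge6$ so large that the
claim applies for $j\ge j_0$, that $C_1\varepsilon_{j_0}\le1/4$, and that
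\[
 (j+1)b_{j+1}\ge\Big(1+\frac1{3j}\Big)jb_j\qquad(j_0\le j\le N/8).
\]
The last condition can be met by Eq.~(\ref{rec}). Then fix $0<\eta\le1/8$
with $C_1j_0\sqrt\eta\le1/4$.

The bounds $x_j\le js_1$ and $E_j\le j/s_1^2$ give $\rho_j\le j$. Suppose
that $\rho_j\le j_0$ for some $j_0\le j\le\eta N$. Either alternative
then gives $s_j\le j_0b_j/3$, and so
\[
 x_{j+1}=x_j+s_j\le j_0\Big(1+\frac1{3j}\Big)jb_j\le j_0(j+1)b_{j+1}.
\]
By induction, $\rho_j\le j_0$ for all $j\le\eta N$.

We insert this bound in Eqs.~(\ref{alt1}) and (\ref{alt2}), and use
$s_j\le s_1\le Cb_j$ for $j<j_0$. Together with Eq.~(\ref{lower}), this
gives
\begin{equation}
 s_j=b_je^{O(\varepsilon_j+\sqrt{j/N})}\qquad(j\le\eta N).
 \label{two}
\end{equation}

\emph{Step 3: solution of the recursion.} Let $j\le\eta N$ be large and
put $j'=\lceil j/\ell_j^2\rceil$. By Eqs.~(\ref{slow}) and
(\ref{growth}), $E_i=E_je^{O(\varepsilon_j)}$ for $j'\le i\le j$. In
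particular, $x_{j'}\le j_0j'b_{j'}\le Cjb_j/\ell_j$. Summing
Eq.~(\ref{two}) from $j'$ to $j-1$ gives
$x_j=2jb_je^{O(\varepsilon_j+\sqrt{j/N})}$. Hence
\[
 \ln\frac{E_j}{E_{j-1}}
 =\frac{1+O(\varepsilon_j+\sqrt{j/N})}{4j\ell_j}.
\]
We sum this recursion up to $M=\lfloor\eta N\rfloor$. The square-root
errors add up to $O(1/\ell_N)$, and $E_M=Re^{O(\varepsilon_N)}$ by
Eq.~(\ref{growth}). Using Eq.~(\ref{slow}) for small $j$, we find
\begin{equation}
 E_j=R(\ell_j/\ell_N)^{1/4}e^{O(\varepsilon_j)}\qquad(j\le\eta N).
 \label{field}
\end{equation}

Now $R\le x_M+Ns_M\le C(N\ell_N/R)^{1/2}$, so $R^3\asymp N\ell_N$. For
$M\le j\le N/2$, the spacing $s_j$ is at most $s_M$. By
Sec.~\ref{order}, it is at least the $N$th spacing of the $4N$-ion
crystal, to which Eq.~(\ref{lower}) applies. Thus
$s_j\asymp(\ell_N/NR)^{1/2}\asymp R/N$ on this range. With
Eqs.~(\ref{two}) and (\ref{field}), we obtain
\begin{equation}
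 s_j^{-2}\asymp jR\,\ell_N^{-1/4}\ell_j^{-3/4}\qquad(j\le N/2),
 \label{rough}
\end{equation}
which proves Eq.~(\ref{rates}). Since all spacings are at least $cR/N$,
we have $|u_i|\ge cR$ for $i\le N/4+1$. Hence $F_j\asymp jR$.

\emph{Step 4: the sharp form.} For $j\le N/\ell_N^2$, we have
$\sqrt{j/N}\le\varepsilon_j$. Equation~(\ref{trap}) also gives
$x_j/R\le C\sqrt{j/N}$, so $F_j=jRe^{O(\varepsilon_j)}$.
Equation~(\ref{law}) then follows from Eqs.~(\ref{two}) and
(\ref{field}).

For $N/\ell_N^2<j\le N/2$, we have $\ell_j=\ell_N[1+O(\varepsilon_N)]$.
Take $J=j-h$ in Eq.~(\ref{cut}), with the same three classes of pairs.
Class (i) contributes at most $\ell_Ns_j^{-2}$. By Eq.~(\ref{rough}), the
spacings in class (ii) are at least $c(\ell_N/jR)^{1/2}$, and in class
(iii) $z_k\ge c(k\ell_N/R)^{1/2}$. These two classes contribute at most
\[
 C\frac{jR}{\ell_N}\Big(\ln\frac{2j}h+\ln\frac Nj\Big)
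 \le C\varepsilon_NjR.
\]
Since $F_J\ge F_j-hR$, we obtain
$\ell_Ns_j^{-2}\ge F_j(1-C\varepsilon_N)$.

For the reverse bound, let primes refer to the crystal of $N+4h$ ions.
Comparison gives $s_j'\le s_j$. Applied to the central $N$ ions, it also
gives $|u_{i+2h}'|\le|u_i|$. We keep the pairs with $k-i\le h$ in
Eq.~(\ref{cut}) for this crystal at $J=j+h$, and find
\[
 s_j^{-2}\ln h\le F_{j+h}'\le F_j+2hR'\le F_j(1+C/\ell_N).
\]
This completes the proof of Theorem~\ref{T1}.

\subsection{Analysis assuming free propagation}

We now prove Theorem~\ref{T2}. Let $j\le N/2$. By Theorem~\ref{T1}, the
spacings between Ions $j$ and $k$ are at least $s_j$ for $k<j$ and at
least $cs_j\sqrt{j/k}$ for $k>j$. Therefore,
\begin{equation}
 |u_k-u_j|\ge cs_j|k-j|^{1/2},\qquad L_{jj}\asymp s_j^{-3}.
 \label{dom}
\end{equation}

(a) For four ions with $s''=(1,0.92,1)$, substitution gives
$G_1=G_3<0.94$ and $G_2<0.91$. Comparison thus gives $s_1\le1$ for all
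$N\ge4$.

For $2\le k\le N-1$, put $\alpha_k=(x_{k+1}-x_2)^{-1}$ and
$\beta_k=x_k^{-1}$. Since $s_k\le s_1$, we have
$\alpha_k\ge\beta_k\ge x_N^{-1}$. The equation $G_1=s_1$ reads
\[
 \sum_k(\alpha_k^2-\beta_k^2)=s_1^{-2}-s_1+x_N^{-2}\ge x_N^{-2}.
\]
Using $\alpha^3-\beta^3\ge\frac32\beta(\alpha^2-\beta^2)$, we obtain
\[
 L_{22}-L_{11}-s_1^{-3}=\sum_k(\alpha_k^3-\beta_k^3)-x_N^{-3}
 \ge\tfrac12x_N^{-3}>0.
\]

(b) For fixed $m$, $|F_{j+m}-F_j|\le|m|R=o(F_j)$. Equation~(\ref{law})
and mirror symmetry then give $s_{j+m}/s_j\to1$. Relabel Ion $j$ as site
$0$, and extend $s_j^3L$ by zero to all integer sites. Its off-diagonal
entries at separation $r$ tend to $-r^{-3}$. In each fixed column, they
are bounded in magnitude by $Cr^{-3/2}$, by Eq.~(\ref{dom}) and its
mirror image.

By dominated convergence, each diagonal entry tends to $2\zeta(3)$. This
proves the first assertion. Each column also converges in norm to the
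corresponding column of the bounded convolution operator with symbol
$\sigma(\theta)$. Convergence of self-adjoint operators on a common core
implies strong convergence of their unitary groups (Theorems VIII.25 and
VIII.21 of Ref.~\cite{Reed}). The finitely supported sequences form such
a core, which proves the second assertion.

(c) Let $\psi$ evolve from either edge ion. The quantity in
Eq.~(\ref{form}) is conserved and equals $L_{11}\le Cs_1^{-3}$. For
$m\le j/2$, one of the ions $j-m+1,\dots,j$ has population at most $1/m$.
The spacings between these ions are at most $Cs_j$. Applying the
Cauchy--Schwarz inequality to the nearest-neighbor terms of
Eq.~(\ref{form}) gives
\[
 |\psi_j|^2\le2/m+Cm(s_j/s_1)^3.
\]
Choose $m=\lceil(s_1/s_j)^{3/2}\rceil\asymp j^{3/4}\ell_j^{-9/16}$. This
is at most $j/2$ for large $j$. For bounded $j$, the assertion is
trivial.

(d) Let $\psi(0)=|1\rangle$ and $X=\mathrm{diag}(x_i)$, so that
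$X\psi(0)=0$. By Eq.~(\ref{force}),
\[
 ([L,X]\psi)_i=u_i\psi_i
 +\sum_{k\ne i}\frac{u_i-u_k}{|u_i-u_k|^3}(\psi_k-\psi_i).
\]
All spacings are at least $cR/N$, and so
\[
 \Phi\equiv\max_i\sum_{k\ne i}|u_i-u_k|^{-1}\le CN\ell_N/R\le CR^2.
\]
The Cauchy--Schwarz inequality and energy conservation give
\[
 \|[L,X]\psi\|\le R+(2\Phi L_{11})^{1/2}\le CRs_1^{-3/2}.
\]
Duhamel's formula then gives $\|X\psi(t)\|\le C\kappa|t|Rs_1^{-3/2}$.
Since $x_k\ge R$ for $k>N/2$, the population of these ions is at most
$\|X\psi\|^2/R^2\le C\kappa t_{12}t^2$.

\subsection{Analysis considering frequency control}

Finally, we prove Theorem~\ref{T3}. By Theorem~\ref{T1}, $\tau_b$ is a
nonincreasing function of $\min(b,N-b)$.

\emph{Duration.} In step (i) of Sec.~\ref{sequence}, assign the gate of
sweep $r$ on bond $b$ to layer $\lambda=2r+q-1-b$. If $r'>r$ and
$|b'-b|\le1$, then $\lambda'>\lambda$. Gates that share an ion therefore
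keep their order, and the gates within a layer are disjoint.

The conditions $1\le r\le p$ and $r\le b\le q+r-1$ give
$1\le\lambda\le N-1$ and
\[
 b\ge1+|\lambda-q|,\qquad N-b\ge1+|\lambda-p|.
\]
Layer $\lambda$ thus costs at most $\tau_d$, where
$d=1+\min(|\lambda-p|,|\lambda-q|)$. The sum over the layers is $S$ for
odd $N$ and $S-\tau_1+\tau_p\le S$ for even $N$.

In step (ii), count the bonds of each block from its outer edge and set
$\lambda=2r+q-2-b$. The order is preserved as before. The conditions
$1\le r\le b\le q-1$ give $1\le\lambda\le2q-3$ and
$b\ge1+|\lambda-q+1|$. For $N\ge3$, this step costs at most
$2\sum_{j<q}\tau_j-\tau_1\le S-\tau_1$. For $N=2$, it is empty.

Let $\mathcal A(T)$ be the set of propagators that are exactly reachable
within time $T$. By Sec.~\ref{layers}, $\mathcal A(2S-\tau_1+\epsilon)$
is dense in $U(N)$ for every $\epsilon>0$. A single inverse sweep over
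all bonds shows in the same way that $\mathcal A(S+\epsilon)|1\rangle$ is
dense in the unit sphere.

\emph{Exactness.} We use a standard argument based on the accessibility
theorem~\cite{Sussmann,Krener}. If the Lie algebra generated by a family
of analytic vector fields spans the tangent space at a point, then the
set reachable from that point within any positive time, with piecewise
constant controls, has nonempty interior.

Here the Lie algebra contains $iV$ and $i\Pi_j$ for every
$\Pi_j=|j\rangle\langle j|$. For $j\ne k$,
\[
 [\Pi_j,[\Pi_k,V]]=-t_{jk}(|j\rangle\langle k|+|k\rangle\langle j|).
\]
One further commutator with $\Pi_j$ gives the antisymmetric combination,
so the algebra is $\mathfrak u(N)$. Hence $\mathcal A(\epsilon)$ contains
a nonempty open set $\mathcal O$.

For any $W$, the open set $\mathcal O^{-1}W$ meets the dense set found
above. Thus $W\in\mathcal A(2S-\tau_1+2\epsilon)$, and
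$\epsilon=\tau_1/2$ gives (b). For any unit vector $v$, the set
$\mathcal O^{-1}v$ is open in the sphere and meets
$\mathcal A(S+\epsilon)|1\rangle$. This gives (a).

\emph{Optimality.} Put $\Gamma^2=\sum_{k\ge2}t_{1k}^2$. The diagonal
terms do not enter the rate of change of $|\psi_1|^2$. For any control,
\[
 \frac{d|\psi_1|^2}{dt}\ge-2\Gamma|\psi_1|\sqrt{1-|\psi_1|^2}.
\]
Starting from $|1\rangle$, we obtain the Mandelstam--Tamm-type bound
$|\psi_1(t)|\ge\cos\Gamma t$ for $\Gamma t\le\pi/2$. This proves (c).

For (d), Eq.~(\ref{dom}) gives
$t_{12}\le\Gamma\le\kappa L_{11}\le Ct_{12}$, and Eq.~(\ref{rates}) gives
\[
 \tau_1\le S\le C\tau_1\sum_{j\ge1}j^{-3/2}\ell_j^{9/8}\le C\tau_1.
\]

\section{Discussion}

We first evaluate the control times for the crystal of Ref.~\cite{Yuri},
which has $N=10$ and $\kappa/2\pi\simeq709$~Hz. The positions tabulated
in Ref.~\cite{James} give $s_j^3\simeq0.458$, $0.274$, $0.212$, $0.187$,
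and $0.180$ for $j=1,\dots,5$. The shortest time for exact edge-to-edge
transfer therefore lies between $T_0\simeq0.16$~ms and
$S\simeq0.86$~ms. This is within the 1-ms propagation window of that
experiment. Summing the layers gives about $1.4$~ms for an arbitrary
10-mode interferometer. At this size the mesh of Ref.~\cite{Clements} is
slightly faster, at about $1.3$~ms. The advantage of the present mesh
arises for larger $N$.

The results also quantify the cost of unequal spacing. In terms of the
central hopping rate $t_c\asymp\kappa N^2/\ln N$, the optimal time is of
order $N^{3/2}(\ln N)^{-9/8}/t_c$. In an equally spaced chain with the
same rate $t_c$, our construction takes at most $\pi N/t_c$. Harmonic
confinement is thus slower by a factor at least of order
$N^{1/2}(\ln N)^{-9/8}$, whatever frequency control is used.

Next, we state the limitations. The theorems concern Eq.~(\ref{H}) and
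exclude heating, dephasing, and errors in preparation and detection. This
model requires $t_c\ll\omega_y$ and $|\delta_i|\ll\omega_y$, so
$\omega_z$ must be lowered as $N$ grows. For a given $N$ and target, the
required shifts are proportional to $\kappa$, but we have not bounded the
coefficient. The explicit sequence reaches any prescribed accuracy,
whereas the final correction to zero error is an existence result.

The absolute constants have not been evaluated, and the correction in
Eq.~(\ref{law}) decays slowly. The logarithmic exponents should therefore
not be expected to fit small crystals. Finally, Eq.~(\ref{free}) is a
lower bound. We have not determined the height of the free refocusing
peak for large $N$.

\section{Conclusion}

We extended the description of local-phonon propagation in a harmonic
trap from 10 ions to any ion number. The exact force balance yields an
edge hopping rate of order $\kappa N^{1/2}(\ln N)^{1/8}$. The
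frequency-gap-dominated regime persists at the edges for all $N\ge4$,
while propagation far from the edges converges to a uniform quantum walk.
Free edge-to-edge transfer needs a diverging number of edge hopping
times. With local frequency control, a bounded number suffices for exact
transfer and for any linear-optical operation on the whole crystal, and
this order is optimal.

\end{document}
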